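\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\br}{\vspace{4 mm}}

\begin{document}

\title[On topological centers and Fourier algebras]
{On a problem concerning topological centers and Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a locally compact group and $A(G)$ its Fourier algebra.
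We show that if the topological center of the bidual $A(G)^{**}$ is
equal to $A(G)$, then $G$ is amenable. More precisely, $G$ is
non-amenable if and only if some nonzero element of $A(G)^{**}$
annihilates the whole algebra.
Next assume that $G$ is discrete. With a theorem of Lau and Losert,
it follows that the center is $A(G)$ if and only if $G$ is amenable.
The necessity of amenability was known for groups containing a
non-abelian free subgroup. We also show that for every non-amenable
discrete group the center contains a singular state of the group
von Neumann algebra.
\end{abstract}

\maketitle

\section{Introduction}

The topological center of the \v{C}ech-Stone compactification
$\beta\Ga$ of a discrete group $\Ga$ is $\Ga$ itself. Glasner showed
in \cite{G2} that for $p\in\beta\Ga\setminus\Ga$ the left
multiplication $L_p$ is not even Borel measurable.
Now $\beta\Ga$ is a subsemigroup of the Banach algebra
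$\ell^1(\Ga)^{**}$, and there too the center is as small as possible.
Indeed, by a theorem of Lau and Losert \cite{LL1}, the topological
center of $L^1(G)^{**}$ is $L^1(G)$ for every locally compact group $G$.
This note is concerned with the dual problem, in which the group
algebra is replaced by the Fourier algebra $A(G)$.
(This is the commutative Banach algebra of coefficients
$u(s)=\langle\la(s)\xi,\eta\rangle$ of the left regular
representation $\la$, under pointwise multiplication. Its dual is the
von Neumann algebra $\VN(G)$ generated by $\la(G)$, with
$\langle T,u\rangle=\langle T\xi,\eta\rangle$. When $G$ is compact
abelian with dual group $\Ga$ we have $A(G)=\ell^1(\Ga)$, and
$\beta\Ga$ is the set of pure states of $\VN(G)$.)

The product on $A(G)^{**}=\VN(G)^*$ is the Arens product.
For $u\in A(G)$ let $M_u$ be the operator of multiplication by $u$ on
$A(G)$, and put $u\nu=M_u^{**}\nu$ for $\nu\in A(G)^{**}$.
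Then
$$
\langle\mu\nu,T\rangle=\langle\mu,\nu\cdot T\rangle,
\qquad\text{where}\qquad
\langle\nu\cdot T,u\rangle=\langle u\nu,T\rangle .
$$
Thus $\mu\nu$ is the weak$^*$ limit of $u_i\nu$ whenever
$u_i\to\mu$, and every right multiplication is weak$^*$ continuous.
The {\it topological center} consists of those $\mu$ for which
$L_\mu:\nu\mapsto\mu\nu$ is weak$^*$ continuous. It contains $A(G)$,
and since $A(G)$ is commutative it is the same as the algebraic center.
The problem is: when is it equal to $A(G)$?

Lau and Losert proved that equality holds for discrete amenable
groups and for several large classes of non-discrete amenable groups
\cite{LL2}, \cite{LL3} (see also \cite{FNS}). Losert \cite{Lo2} then
showed that it fails for every discrete group which contains a
non-abelian free group. This leaves the question whether amenability
is necessary for equality. To the best of my knowledge it has
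remained open even for discrete groups, where the missing case is that
of the non-amenable groups without free subgroups, such as those of
\cite{O} and \cite{M}.

I show here that amenability is necessary for every locally compact
group (Theorem \ref{general}). This solves the problem completely for
discrete groups (Theorem \ref{discrete}). The obstruction lies in the
{\it annihilator}
$$
\Ann(G)=\{\mu\in A(G)^{**}:\ \mu\nu=0 \text{ for all }\nu\in A(G)^{**}\}.
$$
This set is obviously contained in the topological center, and it meets
$A(G)$ only in $0$. It turns out to be nonzero exactly when $G$ is not
amenable. For non-amenable discrete groups there are also central
elements of another kind, namely singular states. So the analogue of
Glasner's theorem fails for these groups as badly as it can:
there are points at infinity in the state space of $\VN(G)$ for which
left multiplication is continuous.
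For non-discrete groups I make no claim of a converse;
Losert has announced that the center is larger than $A(G)$ for the
compact group $SU(3)$.

The discrete case is proved with random signs. That the multiplier
norm $\|M_u\|$ is not equivalent to the norm of $A(G)$ for non-amenable
$G$ is due to Nebbia \cite{N} and Losert \cite{Lo1}; see also
Bo\.{z}ejko \cite{B}. What is needed here is the stronger fact that this
happens inside every corner of $\VN(G)$.
The proof of Lemma \ref{halving} is a variant of Popa's incremental
patching \cite{P}. The non-discrete case uses the Furstenberg boundary
of $G$ \cite{G1}, Fell's absorption principle, and $\ell^1$-sequences
of functions with shrinking supports in the manner of Chou \cite{C}.

For the basic facts about $A(G)$ see \cite{E}, and for von Neumann
algebras see \cite{T}.

\br

\section{On the center of $A(\Ga)^{**}$ for a discrete group $\Ga$}

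\begin{thm}\label{discrete}
Let $\Ga$ be a non-amenable discrete group. Then
\begin{enumerate}
\item
$\Ann(\Ga)$ contains an isometric copy of the space
$(\ell^\infty/c_0)^*$ of measures on $\beta\N\setminus\N$.
\item
The topological center of $A(\Ga)^{**}$ contains a singular state of
$\VN(\Ga)$.
\end{enumerate}
Consequently, for an arbitrary discrete group $\Ga$ the following are
equivalent: $\Ga$ is amenable; the topological center of
$A(\Ga)^{**}$ is $A(\Ga)$; every state in the topological center is
normal.
\end{thm}

\begin{proof}
The last assertion follows from part (2) and the theorem of Lau and
Losert \cite{LL2} that the center is $A(\Ga)$ for discrete amenable
$\Ga$. We assume from now on that $\Ga$ is not amenable.

Write $\Mcal=\VN(\Ga)$, let $\tau$ be its canonical trace, and let
$\|x\|_r=\tau(|x|^r)^{1/r}$. Each $x\in\Mcal$ defines an element
$\om_x$ of $A(\Ga)$ by
$$
\langle T,\om_x\rangle=\tau(xT),\qquad\text{that is,}\qquad
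\om_x(s)=\tau(x\la(s)),
$$
and $\|\om_x\|=\|x\|_1$. Set
$$
\Ncal(x)=\|M_{\om_x}\|=\sup\{\|\om_xu\|:\ u\in A(\Ga),\ \|u\|\le1\}.
$$
This is a seminorm on $\Mcal$, and
\begin{equation}\label{N}
|\tau(x)|\le\Ncal(x)\le\|x\|_1,\qquad
\Ncal(\la(a)x\la(b))=\Ncal(x)=\Ncal(x^*)\quad(a,b\in\Ga).
\end{equation}
For the first inequality take $u=\del_e$. The equalities hold
because translations, and the map $u\mapsto\overline{u(\,\cdot^{-1})}$,
are isometric and multiplicative bijections of $A(\Ga)$.

\begin{lem}\label{corner}
Let $p\in\Mcal$ be a projection with $\tau(p)=t>0$ and let $\del>0$.
There is a self-adjoint $Y\in p\Mcal p$ with
$$
\|Y\|_2\ge t/2,\qquad \|Y\|_4^4\le 6/t^2,\qquad \Ncal(Y)<\del .
$$
\end{lem}

\begin{proof}
By Kaplansky's density theorem there is a finite sum
$p'=\sum_a c_a\la(a)$ with $\|p'\|\le1$ and $\|p-p'\|_2<\del/4$.
Put $C=\sum_a|c_a|$.
By Kesten's theorem \cite{K}, $\Ga$ carries a finitely supported
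symmetric probability measure whose image under $\la$ has norm less than
$1$. Let $\sig$ be a convolution power of this measure, so high that
$m=\sig*\sig$ satisfies
$$
C^2\|\la(m)\|^{1/2}<\del/2 .
$$
For a choice of signs $\ep_s=\pm1$ put
$$
X=\sum_s\ep_s\,m(s)^{1/2}\la(s),
$$
so that $\|X\|_2=1$.

We first estimate $\Ncal(pXp)$, for arbitrary signs. The norm of
$A(\Ga)$ is dominated by the norm of $\ell^2(\Ga)$. If $\|u\|\le1$ then
$|u|^2=u\bar u$ also lies in the unit ball of $A(\Ga)$, and therefore
$$
\|\om_Xu\|^2\le\sum_s m(s)|u(s^{-1})|^2
=\langle\la(m),|u|^2\rangle\le\|\la(m)\| .
$$
Thus $\Ncal(X)\le\|\la(m)\|^{1/2}$, and by (\ref{N}) we get
$\Ncal(p'Xp')<\del/2$. Also
$$
\|pXp-p'Xp'\|_1\le\|(p-p')Xp\|_1+\|p'X(p-p')\|_1
\le2\|p-p'\|_2\|X\|_2<\del/2 .
$$
Hence $\Ncal(pXp)<\del$.

Now let the signs be independent and uniformly distributed.
The operator $P(x)=\sum_s\sig(s)\la(s)^{-1}x\la(s)$ preserves the trace
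and is self-adjoint on $L^2(\Mcal,\tau)$. So
$$
\E\|pXp\|_2^2=\sum_sm(s)\,\tau\bigl(p\la(s)^{-1}p\la(s)\bigr)
=\|P(p)\|_2^2\ge\tau(P(p))^2=t^2 .
$$
In the expansion of $\E\,\tau(X^*XX^*X)$ only terms whose four indices
are equal in pairs survive. Each of the three pairings contributes at
most $1$ in absolute value, so
$$
\E\|pXp\|_4^4\le\E\|X\|_4^4\le3 .
$$
It follows that for some choice of signs
$$
\|pXp\|_2^2\ \ge\ \frac{t^2}2+\frac{t^2}6\,\|pXp\|_4^4 .
$$
Since $\|pXp\|_2\le1$, this gives both $\|pXp\|_2^2\ge t^2/2$ and
$\|pXp\|_4^4\le6/t^2$. Let $Y$ be the real or the imaginary part of
$pXp$, whichever has the larger $2$-norm.
\end{proof}

We can now prove part (1). By H\"older's inequality the element $Y$ of
Lemma \ref{corner} satisfies
$$
\|Y\|_1\ge\|Y\|_2^3/\|Y\|_4^2\ge t^4/20,
$$
a bound which does not depend on $\del$. As $\Mcal$ is infinite
dimensional, it contains a sequence of mutually orthogonal nonzero
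projections $p_n$. Applying the lemma to each of them and normalizing,
we obtain
$$
y_n\in p_n\Mcal p_n,\qquad \|y_n\|_1=1,\qquad \Ncal(y_n)<1/n .
$$
Put $v_n=\om_{y_n}$ and define a contraction
$$
J:\Mcal\to\ell^\infty,\qquad JT=(\langle T,v_n\rangle)_{n\in\N}.
$$
Let $y_n=w_n|y_n|$ be the polar decomposition, so that
$w_n\in p_n\Mcal p_n$. For $c\in\ell^\infty$ the operator
$T=\sum_nc_nw_n^*$ has norm $\|c\|_\infty$ and $JT=c$.
Thus $J$ maps the unit ball onto the unit ball, and $J^*$ is an isometry.

For $\nu\in A(\Ga)^{**}$ and $T\in\Mcal$ we have
$$
|\langle\nu\cdot T,v_n\rangle|=|\langle v_n\nu,T\rangle|
\le\Ncal(y_n)\|\nu\|\|T\|\to0,
$$
that is, $J(\nu\cdot T)\in c_0$. Hence, if $\phi\in(\ell^\infty)^*$
vanishes on $c_0$, then
$\langle(J^*\phi)\nu,T\rangle=\phi(J(\nu\cdot T))=0$.
So $J^*$ embeds $(\ell^\infty/c_0)^*$ isometrically in $\Ann(\Ga)$,
which proves part (1).

\br

For part (2) we need to cut a projection into two nearly equal
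pieces in a way which $\Ncal$ hardly detects.

\begin{lem}\label{halving}
For every projection $p\in\Mcal$ and every $\ep>0$ there is a
projection $q\le p$ with $\Ncal(2q-p)<\ep$.
\end{lem}

\begin{proof}
Fix $K>4/\ep$ and $0<\eta<\min(1,\ep/4)$. We claim that there is a
constant $0<c\le1$ such that for every projection $r$ with
$\tau(r)\ge\eta$ there is a self-adjoint $y\in r\Mcal r$ with
\begin{equation}\label{gain}
\|y\|\le\eta\qquad\text{and}\qquad\|y\|_2^2-K\Ncal(y)\ge c .
\end{equation}
Put $B=6/\eta^2$ and let $R>0$ be large. Take $Y\in r\Mcal r$ from
Lemma \ref{corner} with $\del=B/R^3$, and let
$Y'=Y\mathbf 1_{[-R,R]}(Y)$. Since $\|Y\|_4^4\le B$, we have
$\|Y-Y'\|_1\le B/R^3$ and $\|Y-Y'\|_2^2\le B/R^2$. Hence
$$
\Ncal(Y')\le2B/R^3\qquad\text{and}\qquad
\|Y'\|_2^2\ge\eta^2/4-B/R^2 .
$$
Then $y=\eta Y'/R$ has norm at most $\eta$, and
$$
\|y\|_2^2-K\Ncal(y)\ \ge\ \frac{\eta^4}{4R^2}-\frac{B\eta^2+2KB\eta}{R^4}.
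$$
The right side is positive for a suitable $R$ which depends only on
$K$ and $\eta$. This proves the claim.

Consider the function $\Phi(x)=\|x\|_2^2-K\Ncal(x)$ on the set of
self-adjoint contractions in $p\Mcal p$. Its supremum lies in $[0,1]$.
Choose $x$ with $\Phi(x)>\sup\Phi-c$. Then $\Phi(x)>-1$, so that
$\Ncal(x)\le2/K$.

Let $r$ be the spectral projection of $x$, computed in $p\Mcal p$, for
the interval $[-1+\eta,1-\eta]$. Suppose that $\tau(r)\ge\eta$ and
take $y$ as in (\ref{gain}). Both $x+y$ and $x-y$ are self-adjoint
contractions in $p\Mcal p$. For one of the two signs we have
$\|x\pm y\|_2^2\ge\|x\|_2^2+\|y\|_2^2$, and then
$\Phi(x\pm y)\ge\Phi(x)+c>\sup\Phi$, which is absurd.
Thus $\tau(r)<\eta$.

Finally let $q$ be the spectral projection of $x$ in $p\Mcal p$ for
$[0,1]$. Then $|2q-p-x|\le\eta(p-r)+r$, whence
$$
\Ncal(2q-p)\le\Ncal(x)+\|2q-p-x\|_1\le2/K+2\eta<\ep .
$$
\end{proof}

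Let $p\ne0$, let $\ep\le\tau(p)/3$, and take $q$ as in Lemma
\ref{halving}. Put $h=2q-p$. By (\ref{N}) we have $|\tau(h)|<\ep$, so
$0<\tau(q)\le\frac23\tau(p)$. Moreover
$$
\frac q{\tau(q)}-\frac p{\tau(p)}
=\frac1{\tau(p)+\tau(h)}\Bigl(h-\frac{\tau(h)}{\tau(p)}\,p\Bigr),
$$
and the seminorm $\Ncal$ of this element is at most $3\ep/\tau(p)$.

By induction we therefore get nonzero projections
$1=p_0\ge p_1\ge\cdots$ with $\tau(p_k)\le(2/3)^k$, such that the
normal states $u_k=\om_{p_k}/\tau(p_k)$ satisfy
$$
\|M_{u_{k+1}}-M_{u_k}\|\le2^{-k}.
$$
Let $M$ be the limit of the operators $M_{u_k}$ in the operator norm,
and let $\mu$ be a weak$^*$ cluster point of the sequence $(u_k)$.
Then $\mu$ is a state, and $\mu(p_k)=1$ for every $k$. As $p_k$
decreases to $0$, the state $\mu$ dominates no nonzero positive normal
functional; that is, $\mu$ is singular.

For every $\nu\in A(\Ga)^{**}$ the product $\mu\nu$ is a weak$^*$
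cluster point of the sequence $u_k\nu=M_{u_k}^{**}\nu$, which converges
in norm to $M^{**}\nu$. Thus $L_\mu=M^{**}$ is weak$^*$ continuous.
This proves part (2) and completes the proof of Theorem \ref{discrete}.
\end{proof}

\br

\section{On the center of $A(G)^{**}$ for a locally compact group $G$}

Let $G$ be a locally compact group with a left Haar measure.
We recall three facts. Every element of the unit ball of $A(G)$ is a
multiple, by a scalar in $[0,1]$, of $\langle\la(\cdot)\xi,\eta\rangle$
for some unit vectors $\xi,\eta\in L^2(G)$. For $a,b\in L^2(G\times G)$
the function $\langle(\la(\cdot)\otimes1)a,b\rangle$ belongs to $A(G)$
and has norm at most $\|a\|\|b\|$. Finally, $\VN(G)^*$ is the
$\ell^1$-direct sum of $A(G)$ and the space of singular functionals,
both summands are invariant under multiplication by elements of
$\VN(G)$, and the normal and singular parts of a positive functional
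are positive \cite[Section III.2]{T}.

\begin{thm}\label{general}
For a locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item
$G$ is amenable.
\item
$\Ann(G)=\{0\}$.
\item
The operators $\nu\cdot T$, with $\nu\in A(G)^{**}$ and $T\in\VN(G)$,
span a norm dense subspace of $\VN(G)$.
\end{enumerate}
In particular, if the topological center of $A(G)^{**}$ is $A(G)$, then
$G$ is amenable.
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by the Hahn-Banach theorem.
If $G$ is amenable then $A(G)$ has a bounded approximate identity
\cite{Le}. A weak$^*$ cluster point $\nu$ of it satisfies $u\nu=u$ for
$u\in A(G)$, and hence $\mu\nu=\mu$ for all $\mu\in A(G)^{**}$.
So (1) implies (2).

It remains to find a nonzero element of $\Ann(G)$ when $G$ is not
amenable. By Theorem \ref{discrete} we may assume that $G$ is not
discrete.

For $g\in G$ and a neighborhood $U$ of $e$, call a function of the form
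$$
w(s)=\langle\la(s)\al,\la(g)\al\rangle
$$
a {\it $(g,U)$-bump}, where $\al\in L^2(G)$ is a unit vector which
vanishes off $U$. Every bump has norm $1$ in $A(G)$. We will show that
no element of $A(G)^{**}$ can be large on all the bumps of a suitable
finite family, and that bumps can be chosen so that none of their
weak$^*$ cluster points is zero.

Since $G$ is not amenable, it has a minimal strongly proximal flow $Z$
with more than one point \cite[Theorem III.3.1]{G1}. Thus $G$ acts
continuously on the compact space $Z$, and the closure of every orbit
in the space $\Prob(Z)$ of Radon probability measures contains all the
point masses. In particular $Z$ has no invariant measure, and so it is
infinite.

\begin{lem}\label{boundary}
For every $\ep>0$ there is a finite set $\mathcal S$ of pairs $(g,f)$,
with $g\in G$ and $f:Z\to[0,1]$ continuous, such that for any
$\sig,\sig'\in\Prob(Z)$ some $(g,f)\in\mathcal S$ satisfies
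\begin{equation}\label{sep}
\int f(z)\,d\sig(z)<\ep\qquad\text{and}\qquad
\int\bigl(1-f(g^{-1}z)\bigr)\,d\sig'(z)<\ep .
\end{equation}
\end{lem}

\begin{proof}
Fix $\sig$ and $\sig'$. As $Z$ is infinite there is a point $z_1$ with
$\sig(\{z_1\})<\ep$, and hence a continuous $f:Z\to[0,1]$ with
$f(z_1)=1$ and $\int f\,d\sig<\ep$. Choosing $g$ with $g^{-1}\sig'$
close enough to $\del_{z_1}$ we obtain (\ref{sep}). For a fixed pair
$(g,f)$, (\ref{sep}) is an open condition on $(\sig,\sig')$. The lemma
now follows from the compactness of $\Prob(Z)\times\Prob(Z)$.
\end{proof}

\begin{prop}\label{small}
For every $\ep>0$ there are a finite set $S\subset G$ and a
neighborhood $U$ of $e$ with the following property.
Let $w_g$ be any $(g,U)$-bump, for each $g\in S$. Then for every $k$
and all $\nu_1,\dots,\nu_k$ in the unit ball of $A(G)^{**}$ there is
$g\in S$ with
$$
\frac1k\sum_{j=1}^k\|w_g\nu_j\|\le3\sqrt\ep .
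$$
\end{prop}

\begin{proof}
Take $\mathcal S$ from Lemma \ref{boundary} and let $S$ be the set of
first coordinates of its elements. Choose $U$ so that
\begin{equation}\label{unif}
|f(x^{-1}z)-f(z)|\le\ep\qquad
\text{for all }x\in U,\ z\in Z,\ (g,f)\in\mathcal S .
\end{equation}
Fix $z_0\in Z$. For a unit vector $\xi\in L^2(G)$ let
$\sig_\xi\in\Prob(Z)$ be the image of the measure $|\xi(y)|^2dy$ under
the map $y\mapsto yz_0$.

Let $(g,f)\in\mathcal S$, let
$w_g=\langle\la(\cdot)\al,\la(g)\al\rangle$, and let
$u=\langle\la(\cdot)\xi,\eta\rangle$ with unit vectors $\xi,\eta$.
The unitary operator $W$ on $L^2(G\times G)$ given by
$(W\zeta)(x,y)=\zeta(x,xy)$ satisfies
$W(\la(s)\otimes\la(s))=(\la(s)\otimes1)W$. Hence
$$
(w_gu)(s)=\langle(\la(s)\otimes1)a,b\rangle,\qquad
a=W(\al\otimes\xi),\quad b=W(\la(g)\al\otimes\eta).
$$
Let $F$ be the operator of multiplication by the function
$(x,y)\mapsto f(yz_0)$. It is self-adjoint and commutes with
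$\la(s)\otimes1$, so
$$
(w_gu)(s)=\langle(\la(s)\otimes1)Fa,b\rangle
+\langle(\la(s)\otimes1)a,(1-F)b\rangle .
$$
As $a$ and $b$ are unit vectors, it follows that
\begin{equation}\label{split}
\|w_gu\|\le\|Fa\|+\|(1-F)b\| .
\end{equation}
Using $0\le f\le1$, the left invariance of Haar measure, and
(\ref{unif}), we get
\begin{align*}
\|Fa\|^2
&\le\iint f(x^{-1}yz_0)\,|\al(x)|^2|\xi(y)|^2\,dx\,dy\\
&\le\ep+\int f(z)\,d\sig_\xi(z),\\
\|(1-F)b\|^2
&\le\iint\bigl(1-f(x^{-1}g^{-1}yz_0)\bigr)\,|\al(x)|^2|\eta(y)|^2\,dx\,dy\\
&\le\ep+\int\bigl(1-f(g^{-1}z)\bigr)\,d\sig_\eta(z).
\end{align*}

Now let $u_j=\langle\la(\cdot)\xi_j,\eta_j\rangle$, $j=1,\dots,k$, with
unit vectors $\xi_j,\eta_j$. Choose $(g,f)\in\mathcal S$ satisfying
(\ref{sep}) for
$$
\sig=\frac1k\sum_j\sig_{\xi_j}\qquad\text{and}\qquad
\sig'=\frac1k\sum_j\sig_{\eta_j}.
$$
By (\ref{split}), the two estimates above, and the concavity of the
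square root,
$$
\frac1k\sum_j\|w_gu_j\|\le2\sqrt{2\ep}\le3\sqrt\ep .
$$
This proves the proposition when all the $\nu_j$ lie in $A(G)$.

In general, $(\nu_1,\dots,\nu_k)$ is the weak$^*$ limit of a net of
$k$-tuples from the unit ball of $A(G)$. Since $S$ is finite, a single
$g\in S$ works along a subnet. The operator $M_{w_g}^{**}$ is weak$^*$
continuous and the norm is weak$^*$ lower semicontinuous, so the
inequality passes to the limit.
\end{proof}

The next lemma is the place where we use that $G$ is not discrete.

\begin{lem}\label{ell1}
Given a finite dimensional subspace $H\subset A(G)$, an element
$g\in G$, a neighborhood $U$ of $e$ and $\del>0$, there is a
$(g,U)$-bump $w$ with
$$
\|v+tw\|\ge(1-\del)(\|v\|+|t|)\qquad\text{for all }v\in H,\ t\in\C .
$$
\end{lem}

\begin{proof}
For a compact neighborhood $V\subset U$ of $e$ let
$\al_V=|V|^{-1/2}\mathbf 1_V$. The function
$u_V=\langle\la(\cdot)\al_V,\al_V\rangle$ is a normal state of
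$\VN(G)$, bounded by $1$ and supported in $VV^{-1}$. Let $V$ shrink to
$e$ along a net for which $u_V$ converges weak$^*$ to a state $\rho$.

As $G$ is not discrete, $|VV^{-1}|\to0$. So for $\phi\in C_c(G)$
$$
\rho(\la(\phi))=\lim\int\phi(s)u_V(s)\,ds=0,
$$
and $\rho$ vanishes on the reduced $C^*$-algebra of $G$. The normal
part of $\rho$ is positive and dominated by $\rho$, so it also vanishes
on this $C^*$-algebra, which is weak$^*$ dense in $\VN(G)$.
Thus $\rho$ is singular.

The bumps $w_V=\langle\la(\cdot)\al_V,\la(g)\al_V\rangle$ converge
weak$^*$ to the functional $\rho'(T)=\rho(\la(g)^{-1}T)$, which is
singular and has norm $1$. Therefore, for $v\in H$ and $t\in\C$,
$$
\liminf\|v+tw_V\|\ge\|v+t\rho'\|=\|v\|+|t| .
$$
The functions $(v,t)\mapsto\|v+tw_V\|$ are equicontinuous and the set
$\{(v,t):\|v\|+|t|=1\}$ is compact. So $w=w_V$ has the required
property for all $V$ far enough along the net.
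\end{proof}

For $n\in\N$ let $S_n$ and $U_n$ be given by Proposition \ref{small}
with $\ep=n^{-2}$, and let $I=\{(n,g):n\in\N,\ g\in S_n\}$.
Enumerate $I$ and apply Lemma \ref{ell1} repeatedly, with constants
$\del_1,\del_2,\ldots\in(0,1)$ such that $\prod_l(1-\del_l)\ge1/2$.
We obtain, for each $i=(n,g)\in I$, a $(g,U_n)$-bump $w_i$, in such a
way that
$$
\Bigl\|\sum_it_iw_i\Bigr\|\ge\frac12\sum_i|t_i|
$$
for all finitely supported families of scalars $(t_i)$. By the
Hahn-Banach theorem there is $T_0\in\VN(G)=A(G)^*$ with
$\langle T_0,w_i\rangle=1$ for every $i\in I$.

For a finite subset $\mathcal F$ of the unit ball of $A(G)^{**}$ and
$\del>0$ put
$$
I(\mathcal F,\del)=\{i\in I:\ \|w_i\nu\|\le\del
\text{ for all }\nu\in\mathcal F\}.
$$
By Proposition \ref{small}, applied with any $n\ge3|\mathcal F|/\del$,
this set is not empty. These sets therefore form a filter base, which we
extend to an ultrafilter on $I$. Let $\mu$ be the weak$^*$ limit of the
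$w_i$ along this ultrafilter. Then $\langle\mu,T_0\rangle=1$, so
$\mu\ne0$. On the other hand, for every $\nu\in A(G)^{**}$ we have
$$
\mu\nu=\lim_iw_i\nu=0 .
$$
Thus $\mu$ is a nonzero element of $\Ann(G)$, and the proof of Theorem
\ref{general} is complete.
\end{proof}

\br

\begin{thebibliography}{10}

\bibitem{B}
M. Bo\.{z}ejko,
{\em Positive definite bounded matrices and a characterization of
amenable groups},
Proc. Amer. Math. Soc. {\bf 95} (1985), 357--360.

\bibitem{C}
C. Chou,
{\em Topological invariant means on the von Neumann algebra $VN(G)$},
Trans. Amer. Math. Soc. {\bf 273} (1982), 207--229.

\bibitem{E}
P. Eymard,
{\em L'alg\`ebre de Fourier d'un groupe localement compact},
Bull. Soc. Math. France {\bf 92} (1964), 181--236.

\bibitem{FNS}
M. Filali, M. Neufang and M. Sangani Monfared,
{\em On ideals in the bidual of the Fourier algebra and related algebras},
J. Funct. Anal. {\bf 258} (2010), 3117--3133.

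\bibitem{G1}
S. Glasner,
{\em Proximal flows},
Lecture Notes in Math. {\bf 517}, Springer, 1976.

\bibitem{G2}
E. Glasner,
{\em On two problems concerning topological centers},
Topology Proc. {\bf 33} (2009), 29--39.

\bibitem{K}
H. Kesten,
{\em Full Banach mean values on countable groups},
Math. Scand. {\bf 7} (1959), 146--156.

\bibitem{LL1}
A. T.-M. Lau and V. Losert,
{\em On the second conjugate algebra of $L_1(G)$ of a locally compact group},
J. London Math. Soc. (2) {\bf 37} (1988), 464--470.

\bibitem{LL2}
A. T.-M. Lau and V. Losert,
{\em The $C^*$-algebra generated by operators with compact support on a
locally compact group},
J. Funct. Anal. {\bf 112} (1993), 1--30.

\bibitem{LL3}
A. T.-M. Lau and V. Losert,
{\em The centre of the second conjugate algebra of the Fourier algebra
for infinite products of groups},
Math. Proc. Cambridge Philos. Soc. {\bf 138} (2005), 27--39.

\bibitem{Le}
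H. Leptin,
{\em Sur l'alg\`ebre de Fourier d'un groupe localement compact},
C. R. Acad. Sci. Paris S\'er. A {\bf 266} (1968), 1180--1182.

\bibitem{Lo1}
V. Losert,
{\em Properties of the Fourier algebra that are equivalent to amenability},
Proc. Amer. Math. Soc. {\bf 92} (1984), 347--354.

\bibitem{Lo2}
V. Losert,
{\em The centre of the bidual of Fourier algebras (discrete groups)},
preprint.

\bibitem{M}
N. Monod,
{\em Groups of piecewise projective homeomorphisms},
Proc. Natl. Acad. Sci. USA {\bf 110} (2013), 4524--4527.

\bibitem{N}
C. Nebbia,
{\em Multipliers and asymptotic behaviour of the Fourier algebra of
nonamenable groups},
Proc. Amer. Math. Soc. {\bf 84} (1982), 549--554.

\bibitem{O}
A. Yu. Ol'shanskii,
{\em On the question of the existence of an invariant mean on a group},
Uspekhi Mat. Nauk {\bf 35} (1980), no. 4, 199--200.

\bibitem{P}
S. Popa,
{\em Free-independent sequences in type $\mathrm{II}_1$ factors and
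related problems},
Ast\'erisque {\bf 232} (1995), 187--202.

\bibitem{T}
M. Takesaki,
{\em Theory of operator algebras I},
Springer, 1979.

\end{thebibliography}

\end{document}
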